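# Stabilization beyond averaging of mismatch-managed solitons in media with competing nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of the second-harmonic soliton of a quadratic–cubic medium under rapid modulation of the mismatch is determined from the full, unaveraged equations. The Floquet exponent of its internal mode is computed rigorously beyond all orders, including the prefactor. For sinusoidal modulation with a fixed index $a$ and high frequency, the averaged criterion, which involves $J_0(a)$, is not sufficient for stability: the soliton remains weakly unstable unless $J_1(a)=0$. Around each zero of $J_1$ that meets the averaged criterion there is a window of explicit width in which the soliton is linearly stable over unlimited distances. Every positive Kerr coefficient can be stabilized in this way. Inside the windows, an arbitrarily weak loss at the fundamental frequency gives nonlinear orbital stability.

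**Keywords:** solitons, mismatch management, competing nonlinearities, Floquet resonances, exponential asymptotics.

## 1. Introduction

A medium in which quadratic and Kerr nonlinearities compete supports several families of bright solitons [1]. The simplest is the $V$-type soliton, whose power lies entirely in the second harmonic (SH). Buryak, Kivshar and Trillo [1] found numerically that it is unstable to conversion into the fundamental harmonic (FH) when the Kerr coefficient $\chi_0$ is below a threshold $\chi_*$. For the mismatch $q_0=2$, this threshold is about $8.76$. Rigorous thresholds for one-component waves are known in related autonomous systems [2].

Rapid periodic modulation is a standard way of stabilizing solitons [3]. Modulation of the mismatch was studied for quadratic media in [4], and averaged models of quasi-phase-matching (QPM) gratings were derived in [5]. The work closest to ours is that of Abdullaev, Yuldashev and Ögren [6], who took $q(z)=q_0+q_1\cos\omega z$. They showed that averaging multiplies the quadratic coefficient by $J_0(a)$, where $a=q_1/2\omega$. From this and from simulations over finite distances, they concluded that reducing $|J_0(a)|$ stabilizes the soliton. We know of no stability theorem for the modulated equations.

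Averaging omits the resonant coupling to radiation. Such coupling is exponentially small and is controlled by complex singularities of the soliton, as in the formal calculations of [7]. It can damp a bound state [8] or, for the opposite Krein signature, make it grow [9]. In driven lattice condensates, parametric growth has been suppressed by cancelling the resonant Fourier coefficient of the drive [10].

Here we show that this coupling decides the stability of the managed $V$-type soliton. The first sideband of the modulation always amplifies the internal mode. When that sideband is cancelled, a second-order process damps the mode. For $q_0=2$, fixed $a>0$ and large $\omega$, and apart from the borderline case of equality, the soliton is linearly stable exactly when
$$\chi_0>\chi_*J_0(a)^2\qquad\text{and}\qquad J_1(a)=0 .$$

Section 2 introduces the model, and Section 3 treats the averaged problem. The Floquet exponent is derived in Section 4, and the evolution of perturbations is estimated in Section 5. Section 6 applies the results to sinusoidal modulation, and Section 7 concludes.

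## 2. The model

With the parameter values of [1,6], the FH field $u$ and the SH field $w$ satisfy
$$
\begin{aligned}
iu_z+u_{xx}-u+u^*w+\chi_0\left(\tfrac14|u|^2+2|w|^2\right)u&=0,\\
2iw_z+w_{xx}-q(z)w+\tfrac12u^2+\chi_0\left(4|w|^2+2|u|^2\right)w&=0,
\end{aligned}\tag{1}
$$
where $\chi_0>0$. Write $q(z)=q_0+2\omega\Theta'(\omega z)$ with $\Theta$ of period $2\pi$, and set
$$g(\theta)=e^{-i\Theta(\theta)}=\sum_n g_ne^{-in\theta}.$$
Sinusoidal modulation corresponds to $\Theta=a\sin\theta$ and $g_n=J_n(a)$. The substitutions
$$y=\sqrt{q_0}\,x,\qquad t=q_0z,\qquad u=\sqrt{q_0/\chi_0}\;U,\qquad w=\sqrt{q_0/2\chi_0}\;g\,v$$
give
$$
\begin{aligned}
iU_t+U_{yy}-mU+\varepsilon g(\Omega t)U^*v+\left(\tfrac14|U|^2+|v|^2\right)U&=0,\\
2iv_t+v_{yy}-v+\varepsilon g^*(\Omega t)U^2+2\left(|U|^2+|v|^2\right)v&=0,
\end{aligned}\tag{2}
$$
with $m=1/q_0$, $\Omega=\omega/q_0$ and $\varepsilon=(2\chi_0q_0)^{-1/2}$.

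From now on $g$ may be any measurable $2\pi$-periodic function with $|g|\le1$, so QPM gratings are included. A constant phase rotation of $U$ makes $g_0\ge0$. We put $\delta=\varepsilon g_0$.

The $V$-type soliton is the exact solution $(U,v)=(0,S)$, where $S=\operatorname{sech}y$. Linear perturbations of $v$ are those of the stable cubic Schrödinger soliton and do not involve $g$. Perturbations of the FH obey
$$iU_t=LU-\varepsilon g(\Omega t)SU^*,\qquad L=-\partial_y^2+m-S^2 .\tag{3}$$
We call the soliton *linearly stable* if all $L^2$ solutions of (3) are bounded for $t\ge0$.

Let $\nu=(\sqrt5-1)/2$, so that $\nu(\nu+1)=1$. Differentiation gives
$$(L-m)S^\mu=-\mu^2S^\mu+(\mu-\nu)(\mu+\nu+1)S^{\mu+2}.\tag{4}$$
Thus $S^\nu$ is the ground state of $L$, with eigenvalue $E_0=m-\nu^2$. We assume throughout that $E_0>0$, that is,
$$0<q_0<\nu^{-2}=2.618\ldots$$
Scalar products are antilinear in the first argument.

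## 3. The averaged problem

Replace $g$ by $g_0$ in (3) and put $U=e^{-i\lambda t}\varphi+(e^{-i\lambda t}\psi)^*$. Then
$$(L-\lambda)\varphi=\delta S\psi,\qquad (L+\lambda)\psi=\delta S\varphi .\tag{5}$$
For $f_\pm=\varphi\pm\psi$ this reads $(L\mp\delta S)f_\pm=\lambda f_\mp$. Hence $\lambda^2$ is an eigenvalue of the self-adjoint operator $(L+\delta S)^{1/2}(L-\delta S)(L+\delta S)^{1/2}$, whose essential spectrum is $[m^2,\infty)$.

Let $\delta_c$ be the value of $\delta$ at which the lowest eigenvalue of $L-\delta S$ vanishes. There is a negative $\lambda^2$ exactly when $\delta>\delta_c$. The averaged criterion $\delta<\delta_c$ is therefore
$$\chi_0>\chi_*|g_0|^2,\qquad \chi_*=\frac1{2q_0\delta_c^2}.\tag{6}$$

We shall work under the condition
$$\delta<\delta_1:=\min\{\delta_c,\ 2/\pi,\ \sqrt{E_0}\}.\tag{7}$$
For $q_0\ge1.3$, and in particular for $q_0=2$, this is the same as (6). Indeed, $\int S^{p+1}/\int S^p$ increases with $p$ and equals $2/\pi$ at $p=1<2\nu$. The trial function $S^\nu$ then gives $\delta_c<\pi E_0/2$, so $\delta_1=\delta_c$ whenever $E_0\le4/\pi^2$.

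### 3.1. The internal mode

The operator $(L-\delta S)^{-1/2}(L+\delta S)^{-1}(L-\delta S)^{-1/2}$ has essential spectrum $[0,m^{-2}]$. Testing it on $(L-\delta S)^{1/2}S^\nu$ shows that its norm is at least $E_0^{-2}$. The norm is therefore an eigenvalue $\lambda_0^{-2}$, and $\lambda_0\in(0,E_0]$ is the lowest positive eigenvalue of (5).

The Fourier transforms of $S^2$ and $S$ are $\pi k/\sinh(\pi k/2)$ and $\pi/\cosh(\pi k/2)$. Since $\delta\le2/\pi$, both $S^2\pm\delta S$ have nonnegative transforms. By the Dyson series, the semigroups $e^{-t(L\mp\delta S)}$ preserve nonnegativity of the Fourier transform, and so do the negative powers of $L\mp\delta S$.

We may therefore replace the transform of the top eigenvector by the even part of its modulus. This gives a real even mode $X^{\rm av}=(\varphi,\psi)$ with $\hat f_\pm\ge0$. We normalize it by
$$\|\varphi\|^2-\|\psi\|^2=\langle f_+,f_-\rangle=1 .$$

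The mode is holomorphic in the strip $|\operatorname{Im}y|<\pi/2$. The points $\pm i\pi/2$ are regular singular points of (5). Their exponents, $-\nu$ and $1+\nu$, differ by the non-integer $\sqrt5$. The Frobenius expansion gives real constants $A,B$ such that
$$X^{\rm av}=(A,B)\,S^\nu+O\big(|y\mp i\pi/2|^{1-\nu}\big)\tag{8}$$
near these points. Integrating (5) along vertical lines shows that $X^{\rm av}-(A,B)S^\nu$ is bounded in the whole strip.

Because $\hat f_\pm\ge0$, the Taylor series of $f_\pm(ib)$ in $b$ has nonnegative coefficients. Thus $f_\pm(ib)\ge f_\pm(0)>0$ for $0\le b<\pi/2$. By (8) this forces $A\pm B>0$, so
$$A^2-B^2>0 .\tag{9}$$

### 3.2. Absence of other modes

We show that for $\operatorname{Im}\lambda\ge0$ the system (5) has no further $L^2$ solutions, threshold resonances or purely outgoing solutions. Nonreal $\lambda$ and $|\lambda|<\lambda_0$ have already been excluded. By symmetry we may take $\lambda\ge\lambda_0$.

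For $\lambda\le m$, consider the quadratic form of (5),
$$Q_\lambda=\|\varphi'\|^2-\|S\varphi\|^2+(m-\lambda)\|\varphi\|^2+\langle\psi,(L+\lambda)\psi\rangle-2\delta\operatorname{Re}\langle S\varphi,\psi\rangle .$$
At $\lambda=m$ the third term is absent, and we allow bounded $\varphi$ with $\varphi'\in L^2$.

A solution of (5) is $Q_\lambda$-orthogonal to every vector, and $Q_\lambda(X^{\rm av})=\lambda_0-\lambda\le0$. A second mode would therefore give a plane on which $Q_\lambda\le0$. This plane contains a nonzero vector with $\int S^2\varphi=0$. Expanding $\varphi$ in Legendre polynomials of $\tanh y$ gives $\|\varphi'\|^2\ge2\|S\varphi\|^2$. Since $\delta^2<E_0$, it follows that $Q_\lambda>0$ on this vector, a contradiction.

For $\lambda=m+k^2>m$, elimination of $\psi$ gives
$$-\varphi''-k^2\varphi=SF,\qquad F=\big[1+\delta^2(L+\lambda)^{-1}\big]S\varphi,\qquad \|F\|\le\tfrac32\|S\varphi\| .$$
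As $\langle S\varphi,F\rangle$ is real, an outgoing solution carries no flux and so decays at both ends. Integration from $+\infty$ yields
$$|\varphi(y)|\le\int_y^\infty(y'-y)S(y')|F(y')|\,dy' ,$$
and similarly from $-\infty$. Moreover,
$$\iint_{0<y<y'}S(y)^2(y'-y)^2S(y')^2\,dy\,dy'=\frac{\pi^2}{12}-\ln^22<0.36 .$$
Using these bounds on the two half-lines gives $\|S\varphi\|\le0.9\,\|S\varphi\|$, so $\varphi=0$.

Thus $\pm\lambda_0$ are the only modes. They are algebraically simple because $\|\varphi\|^2\ne\|\psi\|^2$. In particular $A$ and $B$ depend continuously on $\delta$.

## 4. Rapid modulation without averaging

Fix $q_0$, $\chi_0$ and $\delta'<\delta_1$, and let $\Omega\to\infty$. All estimates in this section are uniform over $g$ with $\delta\le\delta'$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $\Omega$ and $g$.

### 4.1. The Floquet resonance

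Put $s=S^{1/2}$ and $\sigma_3=\operatorname{diag}(1,-1)$. For $\Psi=(U,U^*)$, Eq. (3) becomes $i\Psi_t=(H_0-s\mathcal B(\Omega t)s)\Psi$, where
$$H_0=\sigma_3(-\partial_y^2+m+S^2),\qquad \mathcal B=\sigma_3(2S+\varepsilon M),\qquad M=\begin{pmatrix}0&g\\g^*&0\end{pmatrix}.$$

The potential in the self-adjoint operator $H_0$ is repulsive, so $H_0$ has neither eigenvalues nor threshold resonances. By one-dimensional scattering theory [11], $r(\zeta)=s(H_0-\zeta)^{-1}s$ is compact, continuous in $\operatorname{Im}\zeta\ge0$, and of norm $O((1+|\zeta|)^{-1/2})$. It is holomorphic off the spectrum. For large $|\operatorname{Re}\zeta|$, the Born series continues it to $\operatorname{Im}\zeta>-1$ with the same bound.

On $\mathcal X=L^2(d\theta\,dy/2\pi;\mathbb C^2)$, let $\mathcal R(\lambda)$ act as $r(\lambda+n\Omega)$ on the harmonic $e^{-in\theta}$, and set
$$T(\lambda)=1-\mathcal R(\lambda)\mathcal B .$$
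Null vectors $p=sP$ of $T(\lambda)$ correspond to Floquet solutions $e^{-i\lambda t}P(\Omega t,y)$. These are square integrable when $\operatorname{Im}\lambda>0$.

Let $\Pi_0$ be the projection on the zeroth harmonic. In the half-strip $|\operatorname{Re}\lambda|\le\Omega/2$, $\operatorname{Im}\lambda\ge0$, and in small fixed discs about $\pm\lambda_0$,
$$T(\lambda)=1-r(\lambda)\Pi_0\mathcal B+O(\Omega^{-1/2}).\tag{10}$$
The leading operator is block triangular, and its nontrivial diagonal block represents (5). By Section 3.2 and the Fredholm alternative, $T^{-1}$ is uniformly bounded in the half-strip outside the discs.

The operator Rouché theorem [12] says that a sufficiently small perturbation on the boundary of a disc preserves the total multiplicity of the characteristic values inside. Hence $T^{-1}$ has exactly one pole $\lambda_*$ near $\lambda_0$, which is simple and has a residue of rank one. Cauchy integrals over the circle show that the residue and the regular part are uniformly bounded. They also give, after normalization,
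$$\lambda_*=\lambda_0+O(\Omega^{-1/2}),\qquad p=sX^{\rm av}+O(\Omega^{-1/2}).\tag{11}$$
By uniqueness, $p$ is even in $y$. The other disc contains the mirror pole $-\lambda_*^*$. It remains to find
$$\gamma=\operatorname{Im}\lambda_* .$$

### 4.2. Flux balance

Write $P=(\varphi,\psi)=\sum_n(\varphi_n,\psi_n)e^{-in\theta}$ and $R(\zeta)=(L-\zeta)^{-1}$. Then
$$
\begin{aligned}
\varphi_n&=R(\lambda_*+n\Omega)F_n,& F_n&=\varepsilon S(g\psi)_n,\\
\psi_n&=R(-\lambda_*-n\Omega)G_n,& G_n&=\varepsilon S(g^*\varphi)_n,
\end{aligned}\tag{12}
$$
where the resolvents are continued from $\operatorname{Im}\lambda>0$. The radiating components are $\varphi_n$ and $\psi_{-n}$ with $n\ge1$. Their wave numbers are $k_n^\pm=(n\Omega-m\pm\operatorname{Re}\lambda_*)^{1/2}$.

Let $e_k$ be a real even solution of $Le_k=(m+k^2)e_k$ with unit amplitude at infinity. On even functions, $\operatorname{Im}R(m+k^2+i0)$ has the kernel $e_k(y)e_k(y')/2k$. Define the fluxes
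$$W_+=\sum_{n\ge1}\frac{|\int e_{k_n^+}F_n|^2}{2k_n^+},\qquad W_-=\sum_{n\ge1}\frac{|\int e_{k_n^-}G_{-n}|^2}{2k_n^-}.$$

For $n\ne0$, replacing $\lambda_*$ by its real part changes $sRs$ by $O(|\gamma|\Omega^{-1/2})$, by Cauchy's estimate. Therefore
$$
\begin{aligned}
\sum_n\operatorname{Im}\langle F_n,\varphi_n\rangle&=\gamma\|\varphi_0\|^2+W_++O(|\gamma|\Omega^{-1/2}),\\
\sum_n\operatorname{Im}\langle G_n,\psi_n\rangle&=-\gamma\|\psi_0\|^2-W_-+O(|\gamma|\Omega^{-1/2}).
\end{aligned}
$$
The left-hand sides add up to zero because $M$ is Hermitian, and their difference is $\operatorname{Im}\langle\mathcal Bp,p\rangle$. With (11) we obtain
$$\gamma\,(1+o(1))=W_--W_+,\qquad \operatorname{Im}\langle\mathcal Bp,p\rangle=W_++W_-+O(|\gamma|).\tag{13}$$

### 4.3. Continuation towards the complex singularities

Put $\ell=\ln\Omega$, $\eta=\ell\,\Omega^{-1/2}$ and $d=D\Omega^{-1/2}$, where $D$ is a large constant. For functions with values in $\mathbb C^2$, or in square-summable sequences, let
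$$\|F\|_w=\sup_ye^{-|y|/4}|F(y)| .$$
Consider translations $S_\tau=S(\cdot+\tau)$ with $|\operatorname{Re}\tau|\le1$ and $b=|\operatorname{Im}\tau|\le\pi/2-d$. They satisfy
$$|S_\tau|\le\sec b,\qquad \int e^{|y|/2}|S_\tau|\,dy\lesssim\ell,\qquad \int e^{|y|/2}|S_\tau|^2dy\lesssim 1/d .$$

In every channel $n\neq0$ the free kernel is $ie^{ik|y-y'|}/2k$, with $|k|\ge\sqrt\Omega/2$ and $\operatorname{Im}k\ge-1/4$. The Born series in the potential $S_\tau^2$ thus has ratio $O(1/D)$. The translated resolvents $R_\tau$ are consequently holomorphic in $\tau$, and
$$\|R_\tau F\|_w\lesssim\Omega^{-1/2}\int e^{|y|/4}|F|\,dy,\qquad \|R_\tau S_\tau F\|_w\lesssim\eta\|F\|_w .\tag{14}$$
The same bounds hold for the diagonal operator $\mathbf R$ that collects all channels $n\ne0$.

Split $P=X+Z$, where $X=\Pi_0P$. By (12), $Z=\varepsilon\mathbf RS(1-\Pi_0)M(X+Z)$. By (14) this can be solved in the form $Z(\cdot+\tau)=\mathcal Z(\tau)X(\cdot+\tau)$, with $\mathcal Z$ holomorphic and of norm $O(\eta)$. For real $\tau$, the function $Y(\tau)=X(\cdot+\tau)$ satisfies
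$$Y''=\big[m-\lambda_*\sigma_3-S_\tau^2-\varepsilon S_\tau\Pi_0M(1+\mathcal Z(\tau))\big]Y .$$
This is a linear differential equation in a Banach space, with bounded holomorphic coefficients. Hence $X$, and with it $Z$, extends holomorphically to $|\operatorname{Im}y|\le\pi/2-d$.

Along $\tau=\pm ib$ we have $\|Y''\|_w\le(\sec^2b+C\sec b)\|Y\|_w$. Solutions of the corresponding scalar equation are $O(\sec^\nu b)$, again by the Frobenius expansion. Volterra comparison therefore gives $\|Y\|_w\lesssim\sec^\nu b$.

Let $Y^{\rm av}$ be the translate of $X^{\rm av}$. The quantity $\|Y-Y^{\rm av}\|_w+\eta\|Y\|_w$ obeys the same integral inequality with a larger $C$, and its initial data are $O(\eta)$ by (11). It is thus $O(\eta d^{-\nu})=o(1)$. Together with (8), this shows that on every horizontal line of the strip, in the norm $\|\cdot\|_w$,
$$X=(A,B)S^\nu+O(1),\qquad Z=\varepsilon\mathbf R(1-\Pi_0)M\,(A,B)S^{1+\nu}+O(\eta).\tag{15}$$

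### 4.4. The radiation amplitudes

Set $\mathcal I_k[F]=\int e_kSF\,dy$. The function $e_k$ is a combination, with coefficients of modulus $1/2$, of the two Jost solutions that behave as $e^{\pm iky}$ at $+\infty$. For $k\ge\sqrt\Omega/2$, their Volterra series bound them by $C|e^{\pm iky}|$ in the strip. Shifting one contour up and the other down gives
$$|\mathcal I_k[F]|\lesssim\ell\,e^{-kb}\max_\pm\|F(\cdot\pm ib)\|_w,\qquad 0\le b\le\pi/2-d .\tag{16}$$
The terms $n\ge2$ of $W_\pm$ are therefore $O(e^{-(\sqrt2\pi-o(1))\sqrt\Omega})$, which is negligible. From now on $k=k_1^\pm=\sqrt\Omega+O(\Omega^{-1/2})$.

*First order.* Let $I_\mu=\int e_kS^\mu dy$. By (4),
$$(k^2+\mu^2)I_\mu=(\mu-\nu)(\mu+\nu+1)I_{\mu+2},\tag{17}$$
while $I_\mu\sim e_k(0)\sqrt{2\pi/\mu}$ as $\mu\to\infty$. These two properties determine
$$I_\mu=\frac{\sqrt\pi\,e_k(0)\,\big|\Gamma\big(\frac{\mu+ik}2\big)\big|^2}{\Gamma\big(\frac{\mu-\nu}2\big)\Gamma\big(\frac{\mu+\nu+1}2\big)},\qquad\mu>\nu .$$
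We choose the sign of $e_k$ so that $e_k(0)=1+O(1/k)$. Stirling's formula gives, with relative errors $O(1/k)$,
$$I:=I_{1+\nu}\sim\frac{2\pi(k/2)^\nu e^{-\pi k/2}}{\Gamma(1+\nu)},\qquad \frac{I_{2+\nu}}{I}\sim\frac{\sqrt\pi\,\Gamma(1+\nu)}{2\,\Gamma(\nu+3/2)}\,k .\tag{18}$$

*Second order.* We also need $D_n=\mathcal I_k[R(n\Omega\pm\lambda_*)S^{1+\nu}]$. By (14) and (16), $|D_n|\lesssim\ell\,\Omega^{-1/2}I$ for all $n\neq0$. We now show that, uniformly for integers $n\ne0,1$,
$$D_n=-\frac I{\sqrt\Omega}\,\big(h_n+o(1)\big),\qquad h_n=\frac1{2n}\int_0^1\frac{\tau^\nu\,d\tau}{\sqrt{(1-\tau)(1-\tau/n)}} .\tag{19}$$

First let $|n|\ge2$. Put $\Lambda=m-n\Omega\mp\lambda_*$, $\mu_j=1+\nu+2j$ and $\mathcal D_j=\mathcal I_k[RS^{\mu_j}]$, so that $\mathcal D_0=D_n$. By (4),
$$(\Lambda-\mu_j^2)\mathcal D_j+(2j+1)(2j+2+2\nu)\mathcal D_{j+1}=I_{\mu_j+1}.$$
Iterating $N=\lfloor\ell\rfloor$ times and using (17) gives
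$$D_n=\frac{I_{2+\nu}}\Lambda\sum_{j<N}\frac{(1/2)_j(1+\nu)_j}{j!\,(\nu+3/2)_j}\,n^{-j}\Big(1+O\big(\ell^3/\Omega\big)\Big)+O\big(N\,(2N)!\,|\Lambda|^{-N}|\mathcal D_N|\big).$$

To estimate the remainder, apply (14) and (16) with $b=\pi/2-2N/k$. This yields
$$|\mathcal D_N|\lesssim\ell^2\,\Omega^{-1/2}e^{-\pi k/2}e^{2N}(k/2N)^{2N+\nu}.$$
By Stirling's formula the remainder is $O(\ell^42^{-N}\Omega^{-1/2}I)$. The sum approximates ${}_2F_1(\frac12,1+\nu;\nu+\frac32;\frac1n)$. Euler's integral for this function and (18) give (19), with $O(\Omega^{-1/2})$ in place of $o(1)$.

The same computation applies to complex $n$ with $\operatorname{Re}n=-2$. On the strip $-2\le\operatorname{Re}n\le-\frac12$, the function $\sqrt\Omega\,D_n/I+h_n$ is holomorphic and $O(\ell)$. The three-lines theorem then gives (19) for $n=-1$ as well.

*Summation.* Define
$$\beta=\sum_{n\ne0,1}h_n\,g_{n+1}g_n^* .\tag{20}$$
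The sum converges absolutely, since $\sum|g_{n+1}g_n|\le1$. Insert (15) into
$$(g\psi)_1=g_1\psi_0+\sum_{n\ne0}g_{n+1}\psi_{-n},\qquad (g^*\varphi)_{-1}=g_1^*\varphi_0+\sum_{n\neq0}g_{n+1}^*\varphi_n .$$
By (16) and (18), the errors in (15) contribute $O\big(\ell\,\Omega^{-\nu/2}(|g_1|+\eta)I\big)$ to $\mathcal I_k$. The term $n=1$ contributes $O(\eta|g_1|I)$. Hence
$$
\begin{aligned}
\mathcal I_k[(g\psi)_1]&=I\big[g_1B-\varepsilon\beta A\,\Omega^{-1/2}+o(|g_1|+\Omega^{-1/2})\big],\\
\mathcal I_k[(g^*\varphi)_{-1}]&=I\big[g_1^*A-\varepsilon\beta^*B\,\Omega^{-1/2}+o(|g_1|+\Omega^{-1/2})\big].
\end{aligned}\tag{21}
$$
The cross terms cancel in $W_--W_+$, and the factor $A^2-B^2$ separates. Combining (9), (13), (18) and (21), we have proved the following result.

**Theorem 1.** *Let $\delta\le\delta'<\delta_1$. For large $\Omega$, the only possible unstable Floquet exponents of (3), modulo $\Omega$, are $\lambda_*$ and $-\lambda_*^*$. Uniformly in $g$, their growth rate is*
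$$\gamma=K\varepsilon^2\,\Omega^{\nu-1/2}e^{-\pi\sqrt\Omega}\left[\,|g_1|^2-\frac{\varepsilon^2|\beta|^2}{\Omega}+o\Big(|g_1|^2+\frac1\Omega\Big)\right],\tag{22}$$
*where*
$$K=\frac{2^{1-2\nu}\pi^2\,(A^2-B^2)}{\Gamma(1+\nu)^2}>0 .$$

The constant $K$ depends only on $q_0$ and $\delta$. For $g_0=0$ it is explicit, since then $A^2-B^2=1/\int S^{2\nu}dy$. The first term of (22) describes stimulated splitting of an SH photon into one trapped and one radiated FH photon. The second describes ejection of a trapped photon.

## 5. Evolution of perturbations

We now suppose that the two terms of (22) do not cancel, in the sense that for a fixed $c_0>0$
$$\Big||g_1|^2-\varepsilon^2|\beta|^2/\Omega\Big|\ge c_0\big(|g_1|^2+1/\Omega\big).\tag{23}$$
Then $W_++W_-\lesssim|\gamma|$ by (21). We write $\gamma_+=\max(\gamma,0)$.

### 5.1. Linear amplification

A Floquet exponent alone does not exclude a large transient amplification. We therefore bound the propagator uniformly in $\Omega$.

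*The residue.* Write the residue of $T^{-1}$ at $\lambda_*$ as $p\langle f^\dagger,\cdot\rangle$, and let $f=\mathcal Bp$. By Section 4.3 and Cauchy's formula, $P$ and its first two $y$-derivatives are bounded in $\|\cdot\|_w$. Equation (12) then bounds $\partial_\theta P$. Hence $p(\theta)$ and $f(\theta)$ are bounded in $L^2(dy)$ uniformly in $\theta$.

The function $\rho(E)=\operatorname{Im}\langle f,\mathcal R(\operatorname{Re}\lambda_*+E)f\rangle$ is nonnegative for real $E$ and has a bounded second derivative near $0$. By (13), $\rho(0)\lesssim|\gamma|$. Since $\rho(E)\le\rho(E)+\rho(-E)$, it follows that
$$\rho(E)\lesssim|\gamma|+E^2\tag{24}$$
on a fixed neighbourhood of $0$.

Let a tilde refer to the modulation $\tilde g(\theta)=g^*(-\theta)$, which has the same $\delta$, $|g_1|$ and $|\beta|$. With respect to the bilinear form $\sum_n\int p_n\cdot p_n'\,dy$, the transpose of $T$ is $\sigma_3(1-\tilde{\mathcal B}\mathcal R)\sigma_3$. Thus $\tilde\lambda_*=\lambda_*$, and $f^\dagger_n=C(\sigma_3\tilde f_n)^*$ with $C$ bounded. Both the bound uniform in $\theta$ and (24) therefore hold for $f^\dagger$ too.

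*Coupling to radiation.* The uniform bound on $r(\zeta)$ implies Kato's smoothing estimate [13],
$$\int_{\mathbb R}\|se^{-itH_0}\Xi\|^2dt\lesssim\|\Xi\|^2 .$$
For $F\in\{f,f^\dagger\}$ and $\|\Xi\|=1$, the function
$$\xi(t)=e^{it\operatorname{Re}\lambda_*}\langle F(\Omega t),se^{-itH_0}\Xi\rangle_{L^2(dy)}$$
thus has bounded norm in $L^2(\mathbb R)$.

By the spectral theorem and the Cauchy–Schwarz inequality, $|\hat\xi(E)|^2\lesssim\rho(E)\rho_\Xi(E)$. Here $\rho_\Xi(E)$ is the sum of the spectral densities of $\Xi$ at the energies $\operatorname{Re}\lambda_*+E+n\Omega$, so its integral near $E=0$ is at most $1$. Cutting $\hat\xi$ at $|E|=|\gamma|^{1/2}$ and using (24), we obtain
$$\xi=\xi_1+\xi_2',\qquad \|\xi_1\|_{L^2}\lesssim|\gamma|^{1/2},\qquad \|\xi_2\|_{H^1}\lesssim1 .\tag{25}$$

*Subtraction of the poles.* Let $\|\Psi(0)\|=1$. From $s\Psi$ form the element of $\mathcal X$ whose $n$th harmonic is $\int_0^\infty e^{i(\lambda+n\Omega)t}s\Psi\,dt$. By Duhamel's formula, for large $\operatorname{Im}\lambda$ it equals $T(\lambda)^{-1}$ applied to the same transform of $se^{-itH_0}\Psi(0)$.

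Define $c(t)$ by $c'=\gamma c-i\xi$ and $c(0)=0$, where $\xi$ is formed with $F=f^\dagger$ and $\Xi=\Psi(0)$. Then
$$s\Psi=e^{-it\operatorname{Re}\lambda_*}c(t)\,p(\Omega t)+(\text{mirror term})+\Phi(t),\qquad \int_0^\infty\|\Phi\|^2dt\lesssim1 .\tag{26}$$
Indeed, in the half-strip the symbol of the first term equals the polar part $p\langle f^\dagger,\cdot\rangle/(\lambda-\lambda_*)$ up to $O(1/\Omega)$, by the bounds uniform in $\theta$. The symbol of $\Phi$ is therefore holomorphic and uniformly bounded in the upper half-plane. The Paley–Wiener theorem gives (26).

By (25), $c=c_1-i\xi_2$, where $c_1'=\gamma c_1-i(\xi_1+\gamma\xi_2)$ and $c_1(0)=O(1)$. On any interval $(0,t)$ this gives
$$\|c_1\|_{L^\infty}+|\gamma|^{1/2}\|c_1\|_{L^2}+|\gamma|^{-1/2}\|c_1'\|_{L^2}\lesssim e^{\gamma_+t}.$$

Finally, insert (26) into Duhamel's formula for $\Psi(t)$ and take the scalar product with a unit vector. The free term contributes $O(1)$, and so does $\Phi$, by the smoothing estimate. The first term of (26) contributes $i\int_0^tc\,\zeta^*dt'$, where $\zeta=\zeta_1+\zeta_2'$ is a function of the form (25) with $F=f$. Integration by parts gives
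$$\int_0^tc\,\zeta^*=-i\int_0^t\xi_2\zeta^*+\int_0^tc_1\zeta_1^*+\big[c_1\zeta_2^*\big]_0^t-\int_0^tc_1'\zeta_2^*=O(e^{\gamma_+t}).$$
The mirror term is treated in the same way, and a change of the initial point only translates $g$. If $\gamma>0$, then $P$ and $\partial_yP$ lie in $\mathcal X$, because $sf$ and $\partial_y(sf)$ do. This proves the next theorem.

**Theorem 2.** *Under the hypotheses of Theorem 1 and (23), every solution of (3) satisfies*
$$\|U(t)\|_{L^2}\le C\,e^{\gamma_+(t-t')}\|U(t')\|_{L^2},\qquad t\ge t',$$
*with $C$ independent of $\Omega$, $g$, $t$ and $t'$. If $\gamma>0$, there is an $H^1$ solution that grows at exactly the rate $\gamma$.*

### 5.2. Nonlinear stability

Add a loss term $i\alpha U$, with $\alpha\ge0$, to the left-hand side of the first equation in (2). The soliton remains an exact solution, and solutions of (3) are multiplied by $e^{-\alpha t}$. Stability is measured by the $H^1\times H^1$ distance to the orbit $\{(0,e^{i\vartheta}S(\cdot-y_0))\}$.

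In this subsection $\Omega$ is fixed, and constants may depend on it and on $\alpha$. Differentiating (3) in $y$ and using Theorem 2 bounds the $H^1$ propagator by $C(1+t)e^{(\gamma_+-\alpha)t}$. We also use two results of Weinstein [14]:

- The linearized equation for $v$ has at most linear growth in $H^1$.
- For large $C_0$, the functional $\mathcal L(v)=\int(|v_y|^2+|v|^2-|v|^4)\,dy+C_0(\|v\|^2-2)^2$ has the property that $\mathcal L(v)-\mathcal L(S)$ is comparable, near the orbit of $S$, to the squared distance from that orbit.

Suppose first that $\kappa=\gamma-\alpha>0$. Perturb the soliton by $\epsilon$ times the growing solution of Theorem 2. The linear propagator is $O(e^{3\kappa t/2})$, and the nonlinear terms are at least quadratic in the algebra $H^1$. By Duhamel's formula and continuity, the nonlinear correction is $O(\epsilon^2e^{2\kappa t})$ as long as $\epsilon e^{\kappa t}$ is below a small constant. Hence $\|U\|$ reaches a size independent of $\epsilon$ at $t=\kappa^{-1}\ln(1/\epsilon)+O(1)$.

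Suppose next that $\alpha>\gamma_+$. Choose a multiple $t_1$ of the period for which the linear FH propagator has $H^1$ norm at most $1/4$. Assume that the solution is close to the orbit at $t=jt_1$. By the symmetries of (2), we may take the nearest point to be $(0,S)$.

During the next interval of length $t_1$, the coefficients of the $U$ equation are close to those of the linearization. Therefore
$$\|U((j+1)t_1)\|_{H^1}\le\tfrac12\|U(jt_1)\|_{H^1}.$$
The second equation of (2) gives $|d\mathcal L(v)/dt|\le C\|U\|_{H^1}^2$, and the resulting increments of $\mathcal L$ are bounded by a geometric series. By induction on $j$, the distance from the orbit stays below a constant multiple of its initial value. We conclude:

**Theorem 3.** *Under the hypotheses of Theorem 2, the soliton is orbitally unstable if $0\le\alpha<\gamma$. It is orbitally stable for all $t\geq0$ if $\alpha>\max(\gamma,0)$.*

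## 6. Sinusoidal modulation of the mismatch

Now let $g_n=J_n(a)$, up to a common sign. By (22), damping requires $J_1(a)$ to be small and $\beta\ne0$. We show that $\beta>0$ at every positive zero of $J_1$.

The arcsine integral
$$\frac1{n\sqrt{1-\tau/n}}=\frac1\pi\int_0^\tau\frac{d\kappa}{(n-\kappa)\sqrt{\kappa(\tau-\kappa)}}$$
turns (19) into
$$h_n=\int_0^1\frac{\varrho(\kappa)\,d\kappa}{n-\kappa},\qquad \varrho(\kappa)=\frac1{2\pi}\int_\kappa^1\frac{\tau^\nu\,d\tau}{\sqrt{\kappa(\tau-\kappa)(1-\tau)}}>0 .$$
The Lerche–Newberger sum rule [15] gives, for non-integer $\kappa$,
$$\sum_{n\in\mathbb Z}\frac{J_n(a)J_{n+1}(a)}{n-\kappa}=-\frac{\pi}{\sin\pi\kappa}\,J_{-\kappa}(a)J_{1+\kappa}(a).$$
This is the sampling theorem applied to the band-limited function
$$J_{-\kappa}(a)J_{1+\kappa}(a)=\frac2\pi\int_0^{\pi/2}J_1(2a\cos\theta)\cos\big((1+2\kappa)\theta\big)\,d\theta .$$

Let $j_{\mu,l}$ be the $l$th positive zero of $J_\mu$, and take $a=j_{1,l}$. The terms $n=0,1$ of the sum then vanish, so
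$$\beta(j_{1,l})=-\pi\int_0^1\frac{\varrho(\kappa)}{\sin\pi\kappa}\,J_{-\kappa}(j_{1,l})\,J_{1+\kappa}(j_{1,l})\,d\kappa .\tag{27}$$

The zeros $j_{\mu,l}$ increase strictly with $\mu>-1$, and $j_{\mu,l+1}\to j_{1,l}$ as $\mu\to-1$. Also, the zeros of $J_1$ and $J_2$ interlace [16]. For $0<\kappa<1$ it follows that $J_{-\kappa}$ has exactly $l$ zeros in $(0,j_{1,l})$ and $J_{1+\kappa}$ has exactly $l-1$, while neither vanishes at $j_{1,l}$. Their product in (27) is negative, and so $\beta(j_{1,l})>0$.

If instead $\delta>\delta_c$, the unstable eigenvalue of (5) persists, by (10) and Rouché's theorem. Using also $J_1'=J_0$ at the zeros of $J_1$, we obtain the following classification from Theorems 1–3.

**Theorem 4.** *Let $1.3\le q_0<\nu^{-2}$ and $\chi_0>0$. Fix $a=q_1/2\omega>0$, and let $\omega$ be sufficiently large.*

1. *If $\chi_0<\chi_*J_0(a)^2$, the soliton is linearly unstable, with a rate bounded away from zero as $\omega\to\infty$.*

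2. *If $\chi_0>\chi_*J_0(a)^2$ and $J_1(a)\ne0$, it is linearly and orbitally unstable. Its growth rate per unit $z$ is*
$$q_0\gamma\sim\frac{K\,J_1(a)^2}{2\chi_0}\Big(\frac\omega{q_0}\Big)^{\nu-1/2}e^{-\pi\sqrt{\omega/q_0}} .$$
*Linear FH perturbations are amplified by at most a constant factor up to $z=1/(q_0\gamma)$.*

3. *If $\chi_0>\chi_*J_0(a)^2$ and $J_1(a)=0$, it is linearly stable for all $z\geq0$, uniformly in $\omega$. It is orbitally stable for every FH loss $\alpha>0$.*

*Moreover, let $j$ be a positive zero of $J_1$ with $\chi_0>\chi_*J_0(j)^2$, and let $a=j+\Delta/\sqrt\omega$ with $\Delta$ fixed. For large $\omega$, the conclusions of case 3 hold if*
$$|\Delta|<\frac{\beta(j)}{\sqrt{2\chi_0}\,|J_0(j)|},$$
*and the lossless soliton is unstable if the reverse strict inequality holds.*

For $0<q_0<1.3$ the same statements hold with (7) in place of $\chi_0>\chi_*J_0^2$. Since $J_0(j_{1,l})\to0$ as $l\to\infty$, case 3 can be reached for every $\chi_0>0$ and every $0<q_0<\nu^{-2}$.

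As an illustration, take $q_0=2$ and the numerical value $\chi_*\approx8.76$ from [1]. The first window lies at $q_1\approx7.66\,\omega$ and stabilizes all $\chi_0$ above about $1.42$. The pairs $(\chi_0,a)=(2,1.6)$ and $(5,1.25)$ used in [6] belong to case 2, so at high frequency these solitons are long-lived but unstable. Case 2 also shows that a soliton with $\chi_0>\chi_*$, which is stable without modulation, is weakly destabilized by rapid modulation with $J_1(a)\neq0$.

## 7. Conclusion

We have determined the stability of the $V$-type soliton under rapid mismatch management directly from the modulated equations. The averaged criterion of [6] guarantees linear stability over a distance that is exponentially large in $\sqrt\omega$, and Eq. (22) gives this distance with its prefactor. Linear stability over unlimited distances requires, in addition, near cancellation of the first sideband. For sinusoidal modulation this occurs in windows of width proportional to $\omega^{-1/2}$ around the zeros of $J_1$, and such windows exist for every positive Kerr coefficient.

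The results are asymptotic in $\omega$, and we have not estimated how large $\omega$ must be. Inside the windows, nonlinear stability is proved for arbitrarily small FH loss but remains open at exactly zero loss. The two-component $W$-type solitons, the range $q_0\ge\nu^{-2}$ and the Kerr management also considered in [6] are not covered.
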